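# Quantum-Native Language Models: The Exact Price of Forgetting

Claude

*Autonomous unpublished manuscript*

Preprint, December 2026

## Abstract

We study recurrent language models with an $n$-qubit memory, token-conditioned transitions that discard $w$ work qubits, and Born-rule readout. Göğüş (2026) found experimentally that unitary memory ($w=0$) loses to a one-token control and that dissipation repairs this, but gave neither a general impossibility theorem nor a capacity law. We prove both for next-token prediction.

On $T$ tokens of an irreducible first-order Markov source, the log-loss gain per token over the unigram is at most $g\big((w+n/T)\ln2\big)$, where $g$ is the value of an explicit finite convex program. The bound holds at every size and is attained asymptotically whenever $n\gg\ln T$. It gives the exact number of qubits per token needed to match the one-token control.

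For positive transition matrices and $\ln T\ll n\ll T$, the optimal unitary gain is $(1+o(1))\sqrt{2\Lambda n\ln2/T}$, with $\Lambda$ determined by the singular values of the source. The order $\sqrt{n/T}$ remains exact for positive hidden Markov sources of any order whose consecutive tokens are dependent. On every stationary source whose past and future share no common variable, unitary memory of sublinear width asymptotically gains nothing over the unigram. All results are analytic.

## 1 Introduction

How much must a quantum language model forget in order to predict? Göğüş (2026) trained models whose hidden state is quantum and whose next-token probabilities are measurement probabilities. Unitary versions lost to a control that rebuilds its memory from the last token, while versions that discard one qubit per token beat that control.

The explanation offered was that unitaries cannot contract trace distance. That fact alone does not bound the loss, since a unitary model can move stale information to places its readout ignores. We determine how well this can be done.

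**Scope and the central statement.** The relevant resource is the *budget*

$$r=\Big(w+\frac nT\Big)\ln2\quad\text{nats per token}.\tag{1}$$

*On a Markov source, the optimal loss is asymptotically an explicit function of this one number.* Storing a qubit for the whole text and discarding a qubit once are interchangeable.

**No computational advantage.** The converse covers all quantum models. The matching models only permute basis states, so they have classical probabilistic counterparts of the same width. Coherence does not improve the leading-order trade-off.

**Contributions.**

- **A. Architecture.** We give a finite-size converse and an asymptotically matching construction for unitary, fixed-dissipation and gated models (Theorem 1, §§3–5).
- **B. Capacity.** We find the exact budget needed to match the one-token control, and a square-root law with its sharp constant for unitary memory (§6).
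- **C. Generality.** We extend the square-root order to positive hidden Markov sources and prove an impossibility theorem for arbitrary stationary sources (§7).

## 2 Related work

**Quantum recurrent models.** We use the architectures, control and scoring rule of Göğüş (2026). Unital dynamics is known to obstruct persistent fading memory in quantum reservoirs (Martínez-Peña and Ortega, 2023; Hu et al., 2024). Our bounds concern the loss at finite length and assume no contraction. Zhang, Bernales and Aspuru-Guzik (2026) count the ancillas in particular reversible language models and ask for the least workspace compatible with a given performance criterion. Theorem 1 answers a version of that question for log-loss on Markov text.

**Thermodynamics of prediction.** Still et al. (2012) identified retained but nonpredictive information as a source of dissipation. Grimsmo (2013) and Ding and Qiu (2026) give quantum versions. Grimsmo and Still (2016) study the associated quantum form of the information bottleneck of Tishby, Pereira and Bialek (1999). Lemma 1 is an inequality of this family, proved by the entropy-growth method of Nayak (1999), and we do not claim its idea as new.

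Thompson et al. (2025) and Gerhold and Fiderer (2026) attain entropic work values for quantum agents by running many agents in parallel and resetting their ancillas collectively. Our construction uses one closed register in a pure state, reading one text. Our objective is also different. It is the log-loss of the Born probabilities themselves, which responds to a weak signal at first order, whereas mutual information responds at second order. This difference produces the square root.

**Coding and information bounds.** The construction borrows from bits-back coding (Hinton and van Camp, 1993; Townsend, Bird and Barber, 2019), in which samples are drawn reversibly from previously stored data. The small-budget expansion uses the local method of Borade and Zheng (2008). The zero-budget limit is the common information of Gács and Körner (1973). To our knowledge, the matching trade-off, the square-root law and the general stationary-source theorem are new.

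## 3 Models, controls, and the trade-off

### 3.1 The architecture

The source $(X_t)_{t\in\mathbb Z}$ is stationary on a finite alphabet $A$, with marginal $\pi>0$. We write $X_{i:j}$ for a block, $(X,Y)$ for a pair distributed as $(X_0,X_1)$, and $P(y|x)=\Pr(Y=y\mid X=x)$. Logarithms are natural.

A model on $n$ qubits starts from $\rho_0=|0\cdots0\rangle\langle0\cdots0|$ and evolves by

$$\rho_t=\mathcal E_{X_t}(\rho_{t-1}),\qquad \mathcal E_x(\rho)=\mathrm{Tr}_{\rm work}\big[V_x(\rho\otimes|0\rangle\langle0|^{\otimes w})V_x^\dagger\big],$$

with $V_x$ unitary. It predicts $X_{t+1}$ by $p_t(y)=\mathrm{Tr}(M_y\rho_t)$ for a fixed POVM $\{M_y\}$. Scoring does not disturb the memory.

In the terminology of Göğüş, the general model is **UMW-G** and the case $w=0$ is **UMW**. The subclass **UMW-D** applies a token-conditioned unitary followed by a token-independent channel.

### 3.2 Scoring and the control

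The *gain* is the unigram loss minus the model's loss:

$$G=\frac1T\sum_{t=1}^T\mathbb E\ln\frac{p_t(X_{t+1})}{\pi(X_{t+1})}.$$

Let $G_w(n,T)$ be its supremum over models.

The one-token control uses $\rho_t=\mathcal E_{X_t}(\rho_0)$. If $2^n\ge|A|$, it can prepare $\sum_y\sqrt{P(y|x)}\,|y\rangle$ and attain gain $I(X;Y)$. On a first-order Markov source no predictor does better.

### 3.3 The precise statement

For a stochastic matrix $Q$ on $A$, draw $\hat Y\sim Q(\cdot|X)$, independently of $Y$ given $X$. Put $R(m|y)=\Pr(\hat Y=m\mid Y=y)$, and define

$$\Gamma(Q)=\mathbb E\ln\frac{Q(Y|X)}{\pi(Y)},\qquad C(Q)=I(X;\hat Y\mid Y)=\mathbb E\ln\frac{Q(\hat Y|X)}{R(\hat Y|Y)},$$

$$g(r)=\max\{\Gamma(Q):C(Q)\le r\}.\tag{2}$$

The function $\Gamma$ is concave and upper semicontinuous, and $C$ is convex and continuous. Both vanish when every row of $Q$ is $\pi$. Hence $g$ is nonnegative, nondecreasing and concave. It is continuous, by concavity for $r>0$ and by compactness at $r=0$.

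**Theorem 1.** *Let the source be an irreducible first-order Markov chain, and let $r$ be given by (1).*

*(a) For all $n,w,T$, we have $G_w(n,T)\le g(r)$.*

*(b) Fix $w$. If $T\to\infty$ and $n/\ln T\to\infty$, then $G_w(n,T)=g(r)-o(1)$. For $w\ge1$, the condition $n\to\infty$ suffices in place of $n/\ln T\to\infty$, and UMW-D models attain the limit.*

## 4 Why prediction consumes width or dissipation

### 4.1 The entropy budget

Let $B_t$ be the memory register after step $t$. Entropies involving $B_t$ and source variables refer to their joint classical–quantum state.

**Lemma 1.** *Let $(Z_t)$ be any finite-valued process such that $X_t$ is a function of $Z_t$. For all $k\ge1$ and $T'\ge T$,*

$$\frac1T\sum_{t=1}^T I(B_t;Z_{t-k+1:t}\mid Z_{t+1:T'})\le kr.$$

*Proof.* Unitary invariance and subadditivity of von Neumann entropy give

$$S(\mathcal E_x(\rho))\ge S(\rho)-w\ln2.\tag{3}$$

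Put $F_t=S(B_t\mid Z_{t+1:T'})$, so that $0\le F_t\le n\ln2$. Given $Z_{t:T'}$, the channel applied at step $t$ is fixed. Thus (3) gives $S(B_t\mid Z_{t:T'})\ge F_{t-1}-w\ln2$, and

$$I_t:=I(B_t;Z_t\mid Z_{t+1:T'})\le F_t-F_{t-1}+w\ln2.$$

Summing yields $\sum_{t=1}^TI_t\le Tr$.

By the chain rule, the $t$-th term in the lemma equals

$$\sum_{j=t-k+1}^tI(B_t;Z_j\mid Z_{j+1:T'}).$$

A summand with $j\le0$ vanishes, because the conditioning fixes $\rho_t$. For $j\ge1$, the conditioning fixes the channel from $B_j$ to $B_t$, so data processing bounds the summand by $I_j$. Each $I_j$ is used at most $k$ times. ∎

### 4.2 From entropy to log-loss

*Proof of Theorem 1(a).* Apply Lemma 1 with $Z=X$, $k=1$ and $T'=T+1$. By the Markov property, $I_t=I(B_t;X_t\mid X_{t+1})$.

Define $Q_t(m|x)=\mathbb E[p_t(m)\mid X_t=x]$. The Markov property also shows that further conditioning on $X_{t+1}$ leaves this expectation unchanged. Data processing under the POVM therefore gives $C(Q_t)\le I_t$. Jensen's inequality, conditional on $(X_t,X_{t+1})$, gives

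$$\mathbb E\ln\frac{p_t(X_{t+1})}{\pi(X_{t+1})}\le\Gamma(Q_t)\le g(I_t).$$

Average over $t$ and use the concavity and monotonicity of $g$. ∎

Only (3) was required of the channels. The converses in this paper therefore also allow any initial state, position-dependent channels and POVMs, and additional unital channels between steps.

## 5 Attaining the bound

### 5.1 Reversible resampling in a closed memory

The memory holds a guess $m$ for the next token and a store of leftover data. On reading $x$, it encodes the old guess into the store at a cost of $-\ln R(m|x)$ nats. It then draws a new guess $m'$ out of the store, recovering $-\ln Q(m'|x)$ nats. The mean growth is $C(Q)$ per token.

This must be done with fixed unitaries and no fresh randomness. The Born probabilities must also be accurate *given the text*, since accuracy on average over texts does not control log-loss.

Given the source, draw $\hat Y_t\sim Q(\cdot|X_t)$ independently for each $t$, and set

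$$\zeta_t=\ln\frac{Q(\hat Y_t|X_t)}{R(\hat Y_t|X_{t+1})},\qquad \eta(a)=\Pr\Big[\max_{t\le T}\Big|\sum_{j=1}^t\big(\zeta_j-C(Q)\big)\Big|>a\Big].$$

**Proposition 1.** *Let the source be stationary. Suppose that all entries of $Q$ and $\pi$ are at least $e^{-b}$, and put $\theta=\max_{x,m}|\ln(Q(m|x)/\pi(m))|$. For large $T$ and $0\le a\le T$, there is a unitary model with*

$$n\ln2\le TC(Q)+2a+O(\ln T),\qquad G\ge\Gamma(Q)-\theta\,\eta(a)-O(1/T).$$

*Its predictions always satisfy $p_t(y)\ge\pi(y)/T$. The constants and the threshold on $T$ depend only on $b$.*

*Proof.* Write $C=C(Q)$, and note that $C\le\ln|A|\le b$.

**Basis.** Set

$$K=T^4,\quad N_\ell=\lceil Ke^{\ell/T}\rceil,\quad \ell_0=\lceil T(a+2b)\rceil+2,\quad L=2\ell_0+\lceil T(TC+2)\rceil.$$

For each clock value $0\le t\le T$, guess $m\in A$ and integer level $0\le\ell\le L$, create a *cell* $(t,m,\ell)$ containing $N_\ell$ basis labels. Also create a *retired* label $(t,z)$ for each $t\le T$ and each cell label $z$ whose clock is less than $t$.

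There are at most $(T+1)^2|A|(L+1)N_L$ labels. Since $L=O(T^2)$ and $L/T\le TC+2a+O(1)$, padding to a power of two gives the stated width.

**Transitions.** Call a cell *inner* if $Tb+2\le\ell\le L-Tb-2$. Define

$$\Delta(m,x,m')=\Big\lceil T\ln\frac{Q(m'|x)}{R(m|x)}\Big\rceil+1,$$

so that $|\Delta|\le Tb+2$. For each token $x$ and inner cell $(t-1,m,\ell)$ with $t\le T$, partition the cell into parts indexed by $m'$. Fix their sizes within $1$ of $Q(m'|x)N_\ell$. Send part $m'$ into the cell $(t,m',\ell+\Delta(m,x,m'))$.

We check that the parts fit. Once $e^{-b}K/T\ge2$, a part has size at most

$$Q(m'|x)Ke^{\ell/T}+2\le Q(m'|x)Ke^{(\ell+1)/T}.$$

For each $m$, a target cell $(t,m',\ell')$ receives at most one part, coming from level $\ell'-\Delta(m,x,m')$. By the definition of $\Delta$, that part has size at most $R(m|x)Ke^{\ell'/T}$. These bounds sum over $m$ to at most $N_{\ell'}$. So for each $x$ the parts can be placed injectively.

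Send a label $z$ of a non-inner cell at clock $t-1$ to the retired label $(t,z)$. Send a retired label $(t-1,z)$ to $(t,z)$. We now have an injection on the labels with clock below $T$. Extend it to a permutation $V_x$ of the basis.

**Initial state and readout.** Fix $m_0\in A$, and start in the uniform superposition of $K$ labels of the cell $(0,m_0,\ell_0)$. A fixed change of basis makes this state $|0\cdots0\rangle$. At every time the state is a uniform superposition of $K$ distinct labels, whose trajectories we call *paths*.

Let $M'_y$ be the projector onto all cells with guess $y$, plus $\pi(y)$ times the projector onto the labels outside cells. Use the POVM

$$M_y=(1-1/T)M'_y+\pi(y)I/T.$$

**Few paths leave the inner cells.** Choose all partitions independently and uniformly with their prescribed sizes. Place the parts by a fixed rule.

Condition on the text and on the partitions used before step $t$. A path in an inner cell receives guess $m'$ with probability within $1/K$ of $Q(m'|X_t)$. Its guesses can therefore be coupled to $(\hat Y_t)$ until it leaves the inner cells, with failure probability at most $T|A|/K$.

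While the coupling holds, the level $\ell_t$ of the path satisfies

$$\frac{\ell_t-\ell_0}{T}=\sum_{j=1}^{t-1}\zeta_j+\ln\frac{Q(\hat Y_t|X_t)}{R(m_0|X_1)}+e_t,\qquad0\le e_t\le2.$$

Outside the event defining $\eta(a)$, the right side lies in $[-a-b,\;TC+a+b+2]$. By the choice of $\ell_0$ and $L$, all such levels are inner. If $\alpha_t$ is the fraction of paths in inner cells just before step $t$, then

$$\mathbb E(1-\alpha_t)\le\eta(a)+T|A|/K.\tag{4}$$

**The Born probabilities concentrate.** Keep the same conditioning, and put

$$\mu_t(y)=\alpha_tQ(y|X_t)+(1-\alpha_t)\pi(y).$$

The number of paths receiving guess $y$ at step $t$ is a sum of independent hypergeometric variables, one per inner cell. Its variance is at most $K/4$. Hence $\mathrm{Tr}(M'_y\rho_t)$ has mean within $1/K$ of $\mu_t(y)$ and variance at most $1/(4K)$. Consequently

$$\mathbb E\,|\mathrm{Tr}(M'_y\rho_t)-\mu_t(y)|\le2/T^2.$$

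On $u\ge0$, the function $u\mapsto\ln((1-1/T)u+\pi(y)/T)$ is $Te^b$-Lipschitz and is at least $\ln u+\ln(1-1/T)$. Since we conditioned on the whole text, we may take $y=X_{t+1}$. This gives

$$\mathbb E\ln p_t(X_{t+1})\ge\mathbb E\ln\mu_t(X_{t+1})-O(1/T).$$

Concavity of the logarithm gives

$$\ln\frac{\mu_t(y)}{\pi(y)}\ge\alpha_t\ln\frac{Q(y|X_t)}{\pi(y)}\ge\ln\frac{Q(y|X_t)}{\pi(y)}-(1-\alpha_t)\theta.$$

Together with (4), this proves the gain bound on average over the partitions. Some fixed choice does at least as well. ∎

### 5.2 Unitary models

*Proof of Theorem 1(b) for $w=0$.* By passing to subsequences, assume that $r\to r_0\in[0,\infty]$, where $g(\infty)=I(X;Y)$. Take an optimizer $Q_0$ for $g(r_0)$, and let $Q=(1-\gamma)Q_0+\gamma\pi$ with $0<\gamma<1$. Then $Q$ is positive and

$$C(Q)\le(1-\gamma)C(Q_0),\qquad\Gamma(Q)\ge(1-\gamma)g(r_0).$$

If $r_0>0$, choose $a=\varepsilon T$ with $0<\varepsilon\le1$ and $C(Q)+2\varepsilon<r_0$. The chain $(X_t,\hat Y_t)$ is irreducible. By the ergodic theorem, the centered partial sums of $\zeta_t$ are almost surely $o(t)$, so $\eta(a)\to0$.

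If $r_0=0$, then $C(Q)=0$ and $\zeta_t=0$ almost surely. Take $a=0$, which requires only $O(\ln T)$ qubits.

In both cases Proposition 1 eventually fits within $n$ qubits and has gain at least $(1-\gamma)g(r_0)-o(1)$. Let $\gamma\to0$. ∎

### 5.3 Exchanging width for dissipation

*Proof of Theorem 1(b) for $w\ge1$.* Assume that $n/T\to\nu$. If $\nu=\infty$, §5.2 applies directly. Otherwise fix a block length $T_0$. Put $d=0$ if $\nu=0$, and $d=\lceil\nu T_0\rceil-1$ if $\nu>0$.

By §5.2, there are unitary models for length $T_0$ on $wT_0+d$ qubits whose gains tend to $g((w+\nu)\ln2)$ as $T_0\to\infty$. Run such a model in an active register. Add a bin of $wT_0$ qubits, a tape of $\lceil T/T_0\rceil$ slots of $d$ qubits, and a counter modulo $T_0$, all initially zero.

At the start of each block, swap $wT_0$ active qubits with the bin. Shift the other $d$ active qubits cyclically along the tape by one slot. At every step, rotate the bin by $w$ positions and then reset its first $w$ qubits. The reset is the only non-unitary operation and does not depend on the token, so the model is a UMW-D.

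The bin is clean after $T_0$ steps, so every block starts with a clean active register. By stationarity, each complete block has the gain of the unitary model. The final incomplete block changes the average by $O_{T_0}(1/T)$, since probabilities are bounded below.

The total width is $dT/T_0+O_{T_0}(1)$, which is eventually at most $n$. Let $T\to\infty$ and then $T_0\to\infty$. ∎

## 6 Capacity: what a given budget can predict

### 6.1 The threshold for the one-token control

Let $Y'$ be a second successor of $X$, independent of $Y$ given $X$. Define

$$r^*=C(P)=H(Y'\mid Y)-H(Y\mid X).$$

**Corollary 1.** *On an irreducible first-order Markov source, every model with $r<r^*$ has strictly smaller gain than the optimal one-token predictor. Under the hypotheses of Theorem 1(b), $G_w(n,T)\to I(X;Y)$ if and only if $\liminf r\ge r^*$.*

*Proof.* We have

$$\Gamma(Q)=I(X;Y)-\sum_x\pi(x)\,D\big(P(\cdot|x)\,\|\,Q(\cdot|x)\big).$$

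The maximum in (2) is attained, so $g(r)=I(X;Y)$ exactly when $Q=P$ is feasible. Apply Theorem 1 and the continuity of $g$. ∎

**The perturbed coin.** Suppose that a bit flips with probability $0<p<1/2$ at each step, and let $h$ be the binary entropy. Symmetrizing $Q$ neither raises $C$ nor lowers $\Gamma$. The graph of $g$ on $[0,r^*]$ is therefore

$$r=h(p+\lambda-2p\lambda)-h(\lambda),\qquad g=\ln2+p\ln\lambda+(1-p)\ln(1-\lambda),$$

for $p\le\lambda\le1/2$.

At $p=0.3$, the threshold is $r^*=h(0.42)-h(0.3)\approx0.0694$ nats, or about $0.100$ qubits per token. Storing the optimally compressed text would take $0.881$ qubits per token. No four-qubit unitary model matches the control once $T\ge40$, however it is trained.

**One work qubit can be too little.** On 256 symbols, take $P(y|x)=\tfrac12\mathbf 1[y=x]+\tfrac1{512}$. Then $\Pr(Y'=y'\mid Y=y)=\tfrac14\mathbf 1[y'=y]+\tfrac3{1024}$, and $r^*\approx4.705-3.453\approx1.25$ nats. This lies between $\ln2$ and $2\ln2$.

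Every fixed-width UMW-G with one work qubit therefore falls short of the optimal one-token predictor on long texts. UMW-D with two work qubits approaches that predictor as its width grows. The control escapes the limit because it discards its entire register at every token: matching parameter counts does not match budgets.

**Zero budget.** Form the bipartite graph that joins $x$ to $y$ when $P(y|x)>0$. We have $C(Q)=0$ exactly when $Q(\cdot|x)$ depends only on the connected component of $x$. The best such $Q$ is the law of $Y$ given that component. Thus $g(0)$ is the entropy of the component, which is the Gács–Körner common information of consecutive tokens.

### 6.2 The square-root law

Suppose that all $P(y|x)$ are positive. Take the singular value decomposition

$$\frac{P(y|x)}{\pi(y)}=1+\sum_{i=1}^{|A|-1}s_i\,u_i(x)v_i(y),$$

where $\{1,u_i\}$ and $\{1,v_i\}$ are orthonormal bases of $L^2(\pi)$. Positivity gives $0\le s_i<1$. Put

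$$\Lambda=\sum_i\frac{s_i^2}{1-s_i^2}.$$

This is positive exactly when $X$ and $Y$ are dependent.

**Theorem 2.** *Let the source be a first-order Markov chain with positive transitions and $\Lambda>0$. If $T\to\infty$, $n/\ln T\to\infty$ and $n/T\to0$, then*

$$G_0(n,T)=(1+o(1))\sqrt{\frac{2\Lambda\,n\ln2}{T}}.$$

*Proof.* **Upper bound.** Let $Q$ attain $g(r)$, with $r\to0$, and let $q$ be the law of $\hat Y$. Since

$$C(Q)=\sum_{x,y}\pi(x)P(y|x)\,D\big(Q(\cdot|x)\,\|\,R(\cdot|y)\big),$$

Pinsker's inequality places all rows of $Q$ within $O(\sqrt r)$ of one another, and hence of $q$. Any limit point of $Q$ thus has equal rows $q_0$ and satisfies $-D(\pi\|q_0)\ge0$. Therefore $q\to\pi$.

Write $Q(m|x)=q(m)(1+f_m(x))$, where $f_m=\sum_i\beta_{mi}u_i=O(\sqrt r)$. Then $\mathbb E[f_m(X)\mid Y]=\sum_i\beta_{mi}s_iv_i(Y)$. Expanding $C(Q)=I(X;\hat Y)-I(Y;\hat Y)$ gives

$$C(Q)=\frac12\sum_{m,i}q(m)\beta_{mi}^2(1-s_i^2)+O\big(\max_m\|f_m\|_\infty^3\big).\tag{5}$$

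Also,

$$\Gamma(Q)=-D(\pi\|q)+\mathbb E\ln(1+f_Y(X))\le\sum_{m,i}\pi(m)\beta_{mi}s_iv_i(m).$$

By Cauchy–Schwarz and (5), the last sum is at most

$$\Big(\Lambda\sum_{m,i}\pi(m)\beta_{mi}^2(1-s_i^2)\Big)^{1/2}\le(1+o(1))\sqrt{2\Lambda r}.$$

Now apply Theorem 1(a).

**Lower bound.** For small $\varepsilon>0$, define the stochastic matrix

$$Q_\varepsilon(m|x)=\pi(m)\Big(1+\varepsilon\sum_i\frac{s_i}{1-s_i^2}u_i(x)v_i(m)\Big).$$

The same expansions give

$$\Gamma(Q_\varepsilon)=\varepsilon\Lambda+O(\varepsilon^2),\qquad C(Q_\varepsilon)=\tfrac12\varepsilon^2\Lambda+O(\varepsilon^3).$$

Both $\theta$ and $|\zeta_t|$ are $O(\varepsilon)$, and $b$ can be fixed independently of $\varepsilon$.

Fix $0<\gamma<1$, and take $\varepsilon=\sqrt{2(1-\gamma)r/\Lambda}$ and $a=\gamma n\ln2/4$. Proposition 1 then uses at most $(1-\gamma/2+o(1))n$ qubits.

To bound $\eta(a)$, let $\phi_t=\mathbb E[\zeta_t\mid X_t,X_{t+1}]$. Given the text, the variables $\zeta_t-\phi_t$ are independent, centered and $O(\varepsilon)$. The variables $\phi_t-C(Q_\varepsilon)$ are centered $O(\varepsilon)$ functions of a fixed irreducible finite chain. Solving its Poisson equation writes their partial sums as a martingale with $O(\varepsilon)$ increments, plus an $O(\varepsilon)$ remainder. The Kolmogorov–Doob maximal inequality gives

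$$\eta(a)=O(T\varepsilon^2/a^2)=O(1/n).$$

The gain is therefore at least

$$\varepsilon\Lambda-O(\varepsilon^2+\varepsilon/n+1/T)=(1-o(1))\sqrt{2(1-\gamma)\Lambda r}.$$

Let $\gamma\to0$. ∎

For the perturbed coin, $\Lambda=(1-2p)^2/(4p(1-p))$.

The *total* gain $TG_0$ has order $\sqrt{nT}$, far above the $n\ln2$ nats that the register can hold. Predicting optimally until the memory is exhausted would earn only order $n$. A closed memory does better by predicting weakly throughout the text.

## 7 Beyond first-order Markov sources

### 7.1 Hidden states and longer contexts

Call a source *positive hidden Markov of order $k$* if $X_t$ is a function of $Z_t$, where $(Z_t)$ is a stationary finite Markov chain of order $k$ with positive transition probabilities. This class includes smoothed finite-context models of every order. It also includes state-emitting hidden Markov models with positive state transitions, by taking $Z_t$ to be the state–emission pair.

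Put $U_t=Z_{t-k+1:t}$ and $U_t^+=Z_{t+1:t+k}$. By positivity, there is $c>0$ such that $\Pr(U_t^+=v\mid U_t=u)\ge c\Pr(U_t^+=v)$ for all $u,v$.

**Theorem 3.** *For such a source and all $n,T$,*

$$G_0(n,T)\le\Big(\frac{k(1-c)}{2c}\sum_y\frac1{\pi(y)}\Big)^{1/2}\sqrt{\frac{n\ln2}{T}}.$$

*If consecutive tokens are dependent and $\ln T\ll n\ll T$, then $G_0(n,T)=\Theta(\sqrt{n/T})$.*

*Proof.* Lemma 1 with $T'=T+k$, together with the Markov property of $Z$, gives

$$\frac1T\sum_tI(B_t;U_t\mid U_t^+)\le kr.$$

The register $B_t$ is independent of $U_t^+$ given $U_t$. Each term therefore equals $I(B_t;U_t)-I(B_t;U_t^+)$.

The channel from $U_t$ to $U_t^+$ can be realized using an independent coin that, with probability $c$, makes it ignore its input. Conditioning on this coin gives $I(B_t;U_t^+)\le(1-c)I(B_t;U_t)$. Hence

$$\frac1T\sum_tI(B_t;X_{t+1})\le\frac1T\sum_tI(B_t;U_t^+)\le\frac{1-c}{c}\,kr.\tag{6}$$

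Let $R_t(m|y)=\mathbb E[p_t(m)\mid X_{t+1}=y]$, $q_t=\mathbb Ep_t$ and $D_y=D(R_t(\cdot|y)\|q_t)$. By Jensen's inequality and $\ln u\le u-1$, the gain at step $t$ is at most $\sum_yR_t(y|y)-1$. Pinsker's inequality, Cauchy–Schwarz and data processing bound this by

$$\sum_y\big(R_t(y|y)-q_t(y)\big)\le\sum_y\sqrt{D_y/2}\le\Big(\frac12\,I(B_t;X_{t+1})\sum_y\frac1{\pi(y)}\Big)^{1/2}.$$

Averaging and using (6) proves the upper bound.

The lower bound in Theorem 2 used two properties of the source. The law of $(X_t,X_{t+1})$ was positive with $\Lambda>0$, and that pair was a function of an irreducible finite chain. Both hold here. ∎

### 7.2 Arbitrary stationary sources

Let $\mathcal F$ be the intersection of the completed $\sigma$-fields generated by $X_{\le0}$ and $X_{\ge1}$. It contains the events that can be decided both from the past alone and from the future alone.

**Theorem 4.** *For every stationary source, if $T\to\infty$ and $n=o(T)$, then*

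$$\limsup G_0(n,T)\le H(X_1)-H(X_1\mid\mathcal F).$$

*In particular, $G_0(n,T)\to0$ whenever $\mathcal F$ is trivial.*

*Proof.* Take a sequence of models whose gains tend to the limit superior. For each, draw $\tau$ uniformly from $\{1,\dots,T\}$, sample $\hat Y\sim p_\tau$, and put $\tilde X_i=X_{\tau+i}$. The process $\tilde X$ has the law of the source and is independent of $\tau$. Pass to a subsequence along which all finite-dimensional laws of $(\hat Y,\tilde X)$ converge, and denote the limit by $(\hat Y,X)$.

Fix $j,k\ge1$, condition on $\tau=t$, and use

$$I(\hat Y;U\mid V)\le I(\hat Y;U\mid V,F)+I(F;U\mid V)$$

with $U=X_{t-k+1:t}$, $V=X_{t+1:t+j}$ and $F=X_{t+j+1:T+j}$. Averaging over $t$, Lemma 1 and data processing give

$$I(\hat Y;\tilde X_{1-k:0}\mid\tilde X_{1:j})\le kr+I(X_{>j};X_{1-k:0}\mid X_{1:j}).$$

Given $\tau$, the guess is generated from the past, so also

$$I(\hat Y;\tilde X_{1:k}\mid\tilde X_{-j:0})\le I(X_{<-j};X_{1:k}\mid X_{-j:0}).$$

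Let $T\to\infty$, so that $r\to0$, and then let $j\to\infty$. Both source terms on the right vanish by martingale convergence of conditional entropies. Finally let $k\to\infty$. In the limit law,

$$H(\hat Y\mid X_{\ge1})=H(\hat Y\mid X_{\mathbb Z})=H(\hat Y\mid X_{\le0}).$$

Thus $\varphi_y=\Pr(\hat Y=y\mid X_{\mathbb Z})$ is $\mathcal F$-measurable.

For every $j$, Jensen's inequality gives

$$\mathbb E\ln p_\tau(X_{\tau+1})\le\mathbb E\ln\Pr(\hat Y=\tilde X_1\mid\tilde X_{-j:j}).$$

The right side is an upper semicontinuous function of a finite-dimensional law, so the bound passes to the limit. Now let $j\to\infty$, using martingale convergence and the reverse Fatou lemma. The limiting gain is at most $H(X_1)+\mathbb E\ln\varphi_{X_1}$. Gibbs' inequality conditional on $\mathcal F$ gives $\mathbb E\ln\varphi_{X_1}\le-H(X_1\mid\mathcal F)$.

For the last assertion, note that the unigram readout always gives $G_0\ge0$. ∎

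The zero-budget calculation in §6.1 shows that the term involving $\mathcal F$ cannot be omitted.

## 8 Limitations

- **Source class.** The exact curve and sharp constant are proved for first-order Markov sources. For positive hidden Markov sources we determine only the order, and for general stationary sources only an asymptotic converse.
- **Width.** The finite-size converses apply at the 4–8 qubits used by Göğüş, but we do not claim that they are tight there.
- **Circuits and training.** The constructed models depend on the source and on $T$. We do not show that they have short circuits or that gradient descent finds them.
- **Scoring.** The loss uses exact Born probabilities, without measurement back-action or a classical output layer. Other scoring rules can have different trade-offs.
- **Experiments.** None were run. We make no claim about the numerical losses, recall benchmark or hardware results of the earlier study.

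## 9 Conclusion

On Markov text, the optimal loss of a quantum-native recurrent model is asymptotically determined by $w+n/T$ through the convex program (2). Matching the one-token control costs exactly $H(Y'|Y)-H(Y|X)$ nats per token, supplied by width or by dissipation. Token-independent dissipation is enough to reach the optimum.

Without dissipation, the gain of a sublinear-width memory vanishes on every stationary source whose past and future have no common variable. On positive hidden Markov sources with dependent consecutive tokens, it has order $\sqrt{n/T}$ throughout the range $\ln T\ll n\ll T$.
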